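# List-decodable punctured Reed–Muller codes from a curve through an interpolating set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guruswami, Jin and Xing constructed short, explicit puncturings of Reed–Muller codes that can be efficiently list decoded. We give a much shorter proof of their theorem. The construction takes an interpolating set for polynomials of degree $d$ and passes a curve through it by Gaussian elimination. This removes their Sidon sequences and the number theory used to build them. It also replaces the factor $d!$ in their two rate bounds by $d$ and $d^2$. Over fields of the optimal size $\Theta(d/\varepsilon)$, we improve the decoding radius from $1-\varepsilon^{1/3}$ to $1-\sqrt\varepsilon$.

## 1. Introduction

The polynomials of degree at most $d$ in $\mathbb F_q[x_1,\dots,x_n]$ form a space of dimension
$$K=\binom{n+d}{d}.$$
Evaluating them on a list $\mathcal T$ of $N$ points of $\mathbb F_q^n$ gives the *punctured Reed–Muller code* $\mathrm{RM}_q(n,d)|_{\mathcal T}$. As in [GJX], points may repeat.

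### Previous results

Guruswami, Jin and Xing [GJX, Theorem 1.1] construct, in deterministic time $\mathrm{poly}(n^d/\varepsilon)$, puncturings with relative distance $1-\varepsilon$ and efficient list decoders with list size $O(1/\varepsilon)$. They give two trade-offs.

| | field size | rate | decoding radius |
|---|---|---|---|
| (i) | $q=\Omega(d^2/\varepsilon^2)$ | $\Omega(\varepsilon/d!)$ | $1-\sqrt\varepsilon$ |
| (ii) | $q=\Omega(d/\varepsilon)$ | $\Omega(\varepsilon^2/d!)$ | $1-\varepsilon^{1/3}$ |

In the formal version of (i), their Corollary 6.2 and Theorem 7.3, $q$ is a square with $\sqrt q\ge 1+2(d+1)/\varepsilon$.

I know of no other proof of this theorem. The earlier puncturings of Dvir and Shpilka [DS] correct an $\exp(-O(d))$ fraction of errors. The later high-rate codes of Kopparty, Kumar and Sha [KKS] concern a constant number of variables.

### The result

**Theorem.** Let $n\ge2$, $d\ge1$ and $0<\varepsilon\le 1/3$, and let $q$ be a power of a prime $p$. In each case below one can construct $\mathcal T$ deterministically, with $\mathrm{poly}(n^d/\varepsilon)$ field operations, so that $\mathrm{RM}_q(n,d)|_{\mathcal T}$

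- has dimension $K$ and relative distance at least $1-\varepsilon$, and
- is list decodable in polynomial time from a $1-\sqrt\varepsilon$ fraction of errors, with list size at most $4/\sqrt\varepsilon$.

**(i)** If $q$ is a square and $\sqrt q\ge1+2d/\varepsilon$, the rate is $\Omega(\varepsilon/d)$. Precisely, it is at least $\varepsilon/(4pd)$ for every $n$, and at least $\varepsilon/(8d)$ for each fixed $q$ and all large $n$. It is also never less than the rate of the code in [GJX].

**(ii)** If $q\ge1+32d/\varepsilon$, the rate is at least $\varepsilon^2/(561d^2)$.

Since $d\le d!$ and $d^2\le2\cdot d!$, this contains both parts of the theorem of [GJX].

The factor $p$ in (i) comes from rounding the length up to the size of an available curve. The construction in [GJX] loses a factor of up to $\sqrt q$ at the same step (see Section 4). The appendix removes the factor $p$ for large $n$. It is not needed to recover what [GJX] prove.

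### What is new

Both proofs substitute functions $f_1,\dots,f_n$ on a curve for the variables, an idea that also appears in [CT]. The difficulty is to ensure that $F(f_1,\dots,f_n)\ne0$ for every nonzero $F$ of degree at most $d$.

In [GJX] this is done by giving all monomials different pole orders. That requires a short Sidon sequence, built from a prime-gap theorem, a primitive element and discrete logarithms. The sequence is then shifted so that its terms occur as pole orders.

We prescribe *values* instead of pole orders. If the curve $(f_1,\dots,f_n)$ passes through an interpolating set, then no nonzero $F$ vanishes on it. This is Lemma 4, and it replaces all of the steps just listed. In (ii), one polynomial identity replaces the formalism of multiplication-friendly pairs and the concatenation theorem that [GJX] import from [GX].

Sections 2–5 use the same standard background as [GJX]: Riemann–Roch, the Garcia–Stichtenoth tower, and the Guruswami–Sudan decoder, here in its weighted form.

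The individual ingredients are known. The interpolating set is classical (see [KKS] for references). Cramer, Xing and Yuan [CXY] pass algebraic curves through prescribed points for local decoding. The field reduction in (ii) is a concrete form of the one in [Bsh, GX, GJX]. Passing weights from inner to outer decoders follows [GS00], and refining a tower by intermediate fields follows [Bal].

## 2. Standard background

### Algebraic-geometry codes

Take a curve of genus $g$ over $\mathbb F_Q$ with distinct rational points $P_\infty,P_1,\dots,P_L$. Let $C_m\subseteq\mathbb F_Q^L$ consist of the vectors $(f(P_j))_j$, where $f$ has a pole of order at most $m$ at $P_\infty$ and no other pole. On the projective line, $g=0$ and $C_m$ is the Reed–Solomon code of degree $m$. We use three facts. For the first two see [Sti].

**(A)** The codes $C_m$ are nested and contain the constant vectors. The coordinatewise product of a word of $C_a$ and a word of $C_b$ lies in $C_{a+b}$.

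**(B)** If $m<L$, evaluation is injective, $\dim C_m\ge m+1-g$, and each nonzero word of $C_m$ has at most $m$ zeros.

**(C)** (Guruswami–Sudan [GS99]; see [Gur, Chapter 6] for the weighted form.) Let $1\le m<L$. Given nonnegative integers $w_j(z)$ for $j\le L$ and $z\in\mathbb F_Q$, one can find all $c\in C_m$ with
$$\sum_j w_j(c_j)>\Big(m\sum_{j,z}w_j(z)^2\Big)^{1/2}$$
in time polynomial in $L$, $g$, $Q$ and the weights. In particular, one can find all codewords that agree with a given word in more than $\sqrt{mL}$ places.

As in [GJX], the decoder in (C) is understood to have the usual polynomial-size description of the code [GS01].

### Curves

Let $r\ge7$ be a power of $p$. The Garcia–Stichtenoth tower [GaS] consists of the function fields
$$E_t=\mathbb F_{r^2}(z_1,\dots,z_t),\qquad z_{i+1}^r+z_{i+1}=\frac{z_i^r}{z_i^{r-1}+1}.$$
The field $E_t$ has genus at most $r^t$ and degree $r^{t-1}$ over $E_1$. The pole $P_\infty$ of $z_1$ is totally ramified, and $r^2-r$ rational places of $E_1$ split completely. Each step $E_t/E_{t-1}$ is Galois of degree $r$, with automorphisms $z_t\mapsto z_t+\beta$ for $\beta^r+\beta=0$. Generator matrices of the codes $C_m$ on the split places can be computed in deterministic time $\mathrm{poly}(r^t)$ [SAKSD].

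**Lemma 1.** For each power $D$ of $p$ there is a curve over $\mathbb F_{r^2}$ of genus at most $Dr$ with at least $D(r^2-r)+1$ rational points, whose codes $C_m$ can be computed in time $\mathrm{poly}(Dr)$. For $D=1$ it is the projective line.

*Proof.* Write $D=r^{t-1}/e$ with $1\le e<r$. If $e=1$, take $E_t$. Otherwise take the fixed field of a subgroup $H\le\mathrm{Gal}(E_t/E_{t-1})$ of order $e$. This field has degree $D$ over $E_1$, which gives the number of points. Riemann–Hurwitz gives $e(g-1)<r^t=eDr$, so $g\le Dr$. Its points are $H$-orbits of points of $E_t$. Its code $C_m$ consists of the words of the code $C_{em}$ of $E_t$ that are constant on these orbits, so it is found by linear algebra. ∎

### The Johnson bound

**Lemma 2.** Suppose distinct words of a code of length $N$ agree in at most $\frac34\alpha^2N$ places. Given a word $y$, list the codewords that agree with $y$ in at least $\alpha N$ places. Their agreements with $y$ sum to at most $4N$. In particular, there are at most $4/\alpha$ of them.

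*Proof.* Let $A_1,\dots,A_\ell$ be the agreement sets, and put $S=\sum_i|A_i|\ge\ell\alpha N$. By Cauchy–Schwarz,
$$\frac{S^2}{N}\le\sum_{i,i'}|A_i\cap A_{i'}|\le S+\frac34\ell^2\alpha^2N\le S+\frac34\cdot\frac{S^2}{N}.$$
Hence $S\le4N$. ∎

## 3. The construction

Fix distinct $b_0,\dots,b_d\in\mathbb F_q$. For each $I=(i_1,\dots,i_n)\in\mathbb Z_{\ge0}^n$ with $i_1+\dots+i_n\le d$, put $u_I=(b_{i_1},\dots,b_{i_n})$. Let $U$ be the set of these $K$ points.

**Lemma 3.** No nonzero polynomial of degree at most $d$, over any extension of $\mathbb F_q$, vanishes on $U$.

*Proof.* The polynomial $G_I=\prod_{k=1}^n\prod_{a<i_k}(x_k-b_a)$ has degree at most $d$. It is nonzero at $u_J$ exactly when $I\le J$ coordinatewise. So the $K\times K$ matrix $(G_I(u_J))$ is triangular in lexicographic order, with nonzero diagonal. Evaluation on $U$ is therefore a surjection between spaces of dimension $K$, hence injective. ∎

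**Lemma 4 (a curve through $U$).** Take a curve as in Section 2 over an extension $\mathbb F_Q$ of $\mathbb F_q$. Put
$$m=K+g-1,$$
and suppose $dm<L$. From a generator matrix of $C_m$ one can compute, in polynomial time, points $v_1,\dots,v_L\in\mathbb F_Q^n$ such that
$$F\longmapsto c_F=(F(v_1),\dots,F(v_L))$$
maps the polynomials of degree at most $d$ injectively into $C_{dm}$.

*Proof.* By (B), $\dim C_m\ge K$. So Gaussian elimination finds $K$ positions at which a word of $C_m$ can be prescribed arbitrarily. Label these positions by the points of $U$. For each $i\le n$, choose $f_i\in C_m$ whose entry at the position labelled $u$ is the $i$-th coordinate of $u$, for every $u\in U$.

Let $v_1,\dots,v_L$ be the columns of the matrix with rows $f_1,\dots,f_n$. Then $c_F=F(f_1,\dots,f_n)$ lies in $C_{dm}$ by (A). The columns include every point of $U$, so $c_F=0$ implies $F=0$ by Lemma 3. ∎

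Note that $F$ can be recovered from $c_F$ by solving a linear system.

## 4. Proof of (i)

Suppose we have a curve over $\mathbb F_q$ itself with
$$dm=d(K+g-1)\le\tfrac34\varepsilon L. \tag{$*$}$$
Take $\mathcal T=(v_1,\dots,v_L)$ from Lemma 4. The punctured code is then a $K$-dimensional subcode of $C_{dm}$. By (B), its relative distance is at least $1-\frac34\varepsilon$. Since $\sqrt\varepsilon L>\sqrt{dmL}$, algorithm (C) finds all its codewords that agree with a received word in at least $\sqrt\varepsilon L$ places. By Lemma 2 there are at most $4/\sqrt\varepsilon$ of them. It remains to choose a curve satisfying $(*)$.

**Large fields.** If $q\ge4dK/\varepsilon$, use the projective line with $L=\lceil4dK/\varepsilon\rceil$. The rate is at least $\varepsilon/(5d)$, and the decoder is the ordinary Reed–Solomon list decoder. This proves both (i) and (ii) for such $q$. From now on we assume $q<4dK/\varepsilon$, so time polynomial in $q$ is also $\mathrm{poly}(n^d/\varepsilon)$.

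**All other square fields.** Let $q=r^2$. Apply Lemma 1 with the least $D$ for which $L=D(r^2-r)$ is at least $4dK/\varepsilon$. Then
$$dK\le\frac{\varepsilon L}4,\qquad dg\le\frac{dL}{r-1}\le\frac{\varepsilon L}2,$$
so $(*)$ holds. Since $D>1$ is minimal, $L<4pdK/\varepsilon$. The rate $K/L$ therefore exceeds $\varepsilon/(4pd)$.

**Comparison with the length in [GJX].** That paper assumes $r-1\ge2(d+1)/\varepsilon$ and uses $E_t$ with length
$$L=r^t(r-1),\qquad t=\lceil\log_r(dM/2)\rceil.$$
Here $M\ge1+n+\dots+n^d\ge K$ is the bound on their Sidon sequence. The ceiling can enlarge $L$ by a factor of nearly $r=\sqrt q$, which their rate estimate suppresses.

Their curve also satisfies $(*)$. Indeed, $dK\le2r^t$ and $g\le r^t$, so
$$d(K+g)\le(d+2)r^t\le\frac{d+2}{2(d+1)}\,\varepsilon L\le\tfrac34\varepsilon L.$$
Using whichever curve is shorter, our code is never longer than theirs.

This proves (i), apart from the additional bound $\varepsilon/(8d)$, which is proved in the appendix. ∎

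## 5. Proof of (ii)

We apply Lemma 4 over $\mathbb F_{q^4}$ and then replace each point by a cubic curve over $\mathbb F_q$. Using $\mathbb F_{q^4}$ instead of $\mathbb F_{q^2}$ avoids any rounding loss. Put
$$L=\lceil32dK/\varepsilon\rceil,\qquad s=\lceil16d/\varepsilon\rceil\le q.$$

**The curve.** Apply Lemma 1 with $r=q^2$ and the least $D$ such that $D(r^2-r)\ge L$. Keep $P_\infty$ and $L$ other points. If $D=1$, then $g=0$. Otherwise $D(r^2-r)<pL\le qL$, so
$$g\le Dr<\frac{qL}{q^2-1}<\frac{L}{q-1}\le\frac{\varepsilon L}{32d}.$$
In both cases $m=K+g-1$ satisfies
$$dm<\varepsilon L/16. \tag{1}$$
Let $v_1,\dots,v_L\in\mathbb F_{q^4}^n$ be the points given by Lemma 4.

**The puncturing.** Write $\mathbb F_{q^4}=\mathbb F_q(\theta)$. Then $v_j=\gamma_j(\theta)$ for a vector $\gamma_j\in\mathbb F_q[X]^n$ of polynomials of degree at most $3$. Fix $B\subseteq\mathbb F_q$ of size $s$, and take
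$$\mathcal T=\big(\gamma_j(b)\big)_{j\le L,\ b\in B}.$$
Its length is $N=sL\le17\cdot33\,d^2K/\varepsilon^2=561\,d^2K/\varepsilon^2$.

Block $j$ of the encoding of $F$ lists the values on $B$ of the polynomial $h_j=F(\gamma_j(X))\in\mathbb F_q[X]$. This polynomial satisfies
$$\deg h_j\le3d\le\tfrac3{16}\varepsilon s,\qquad h_j(\theta)=F(v_j). \tag{2}$$

**Distance and list size.** Let $F\ne0$. By Lemma 4 and (B), at most $dm$ of the values $F(v_j)$ are zero. By (2), at most $dm$ of the polynomials $h_j$ are zero, and each of the others has at most $3d$ roots. So the encoding of $F$ has at most
$$dms+3dL\le\varepsilon N/4$$
zeros. This gives the dimension and the distance. Lemma 2 gives the list size $4/\sqrt\varepsilon$.

**Decoding.** Given a received word, proceed as follows.

1. For each $j$, list all $h\in\mathbb F_q[X]$ of degree at most $3d$ that agree with block $j$ in at least $\sqrt\varepsilon s/2$ places. Algorithm (C) for Reed–Solomon codes does this, since $\sqrt\varepsilon s/2>\sqrt{3ds}$.
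2. For $z\in\mathbb F_{q^4}$, let $w_j(z)$ be the largest agreement with block $j$ of a listed $h$ with $h(\theta)=z$. Put $w_j(z)=0$ if there is none.
3. Run (C) on $C_{dm}$ with these weights. For each output $c$, solve $c=c_F$. Keep $F$ if it exists, has coefficients in $\mathbb F_q$, and its encoding has agreement at least $\sqrt\varepsilon N$ with the received word.

To prove correctness, apply Lemma 2 to each block with $\alpha=\sqrt\varepsilon/2$, as (2) allows. This gives $\sum_zw_j(z)\le4s$. Each weight is at most $s$, so
$$\sum_{j,z}w_j(z)^2\le4s^2L.$$

Now suppose the encoding of $F$ has agreement at least $\sqrt\varepsilon sL$ with the received word. The blocks in which $h_j$ is not listed contribute at most $\sqrt\varepsilon sL/2$ in total. By (2), each other block contributes at most $w_j(F(v_j))$. Hence, using (1),
$$\sum_jw_j(F(v_j))\ \ge\ \frac{\sqrt\varepsilon\,sL}2\ >\ \sqrt{dm\cdot4s^2L}\ \ge\ \Big(dm\sum_{j,z}w_j(z)^2\Big)^{1/2}.$$
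So step 3 finds $F$. The construction and the decoder both take time polynomial in $q$ and $L$. ∎

## Appendix: removing the rounding loss in large characteristic

This appendix is used only for the bound $\varepsilon/(8d)$ in (i). We apply Section 4 unchanged to a family of curves with more closely spaced sizes. Fix $q=r^2$.

For a nonconstant monic $\mathfrak n\in\mathbb F_r[T]$ coprime to $T-1$, put
$$\psi(\mathfrak n)=r^{\deg\mathfrak n}\prod_{\mathfrak p\mid\mathfrak n}\big(1+r^{-\deg\mathfrak p}\big),$$
where $\mathfrak p$ runs over the monic irreducible factors of $\mathfrak n$. By Gekeler's formulas ([Gek]; see also [BBN]), the Drinfeld modular curve $X_0(\mathfrak n)$, reduced modulo $T-1$, has at least $\psi(\mathfrak n)/(r+1)$ points over $\mathbb F_q$ and genus at most $1+\psi(\mathfrak n)/(r^2-1)$.

**The sizes are closely spaced.** List the monic irreducibles other than $T-1$ as $\mathfrak p_1=T,\mathfrak p_2,\dots$, and put $\pi_i=\prod_{k\le i}(1+r^{-\deg\mathfrak p_k})$. This product diverges, so $\pi_\ell\ge r\pi_1$ for some $\ell$ depending only on $r$.

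The levels $\mathfrak n=T^a\mathfrak p_2\cdots\mathfrak p_i$, with $a\ge1$ and $i\le\ell$, realize every value $\psi=r^b\pi_i$ with $b$ large. Since $\pi_{i+1}\le\frac32\pi_i$, these values meet every interval $[x,\frac32x]$ with $x$ large. So for large $n$ we can choose such a level with
$$5dK/\varepsilon\le\psi(\mathfrak n)/(r+1)\le8dK/\varepsilon.$$

Put $L=\psi(\mathfrak n)/(r+1)-1$, which is an integer because $T\mid\mathfrak n$. Then $L\ge4dK/\varepsilon+2$, and
$$d(K+g-1)\le dK+\frac{d(L+1)}{r-1}\le dK+\frac{\varepsilon(L+1)}2\le\tfrac34\varepsilon L.$$
So $(*)$ holds, and the rate is at least $\varepsilon/(8d)$.

**The codes are computable.** The function field is the compositum, over the $j$-line, of two fields. One is the field of $X_0(T^a)$, given by $O(\log L)$ explicit recursive equations [Elk, BB]. The other is one of the $\ell$ fixed fields of the curves $X_0(\mathfrak p_2\cdots\mathfrak p_i)$. The compositum has degree $\psi(\mathfrak n)=O(L)$ over $\mathbb F_q(j)$, so linear algebra over $\mathbb F_q(j)$ gives a plane equation of polynomial size. From such an equation, Hess's algorithm [Hes] computes Riemann–Roch spaces in polynomial time. It is deterministic here, because polynomials over a fixed finite field can be factored deterministically. ∎
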